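\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theoremU}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Na}{\mathcal{N}(a)}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Extending the complex structure of a parascalar $(2,0)$-form\\
across its zero locus: a pointwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an oriented Riemannian $4$-manifold, or on a quaternion-K\"ahler manifold, a
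bundle-valued self-dual $2$-form that looks pointwise like a scalar $(2,0)$-form
determines an almost complex structure, up to sign, away from its zeros. Cao proved
that if the form is coclosed and nontrivial, then this structure is integrable and
extends smoothly across the zeros.

We give a short proof in the same generality. All derivatives of the structure are
bounded directly, by a pointwise argument with Taylor series. No structure theory of
the zero locus, no Sobolev spaces and no elliptic bootstrap are needed. The same bounds
give Cao's theorem that the structure depends continuously on the form.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of \cite{Cao26}, which recovers a
complex structure, up to sign, from a coclosed bundle-valued $2$-form.

\subsection*{The result and its proof}
\noindent{\small\slshape($\Rightarrow$ Section~\ref{secMain})}\medskip

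Let $M$ be an oriented Riemannian $4$-manifold or a quaternion-K\"ahler manifold, and
let $V$ be a Euclidean vector bundle with a metric connection. A form
$a\in\Omega^{2,+}(V)$ is called \emph{parascalar} if, as a map $\Omega^{2,+}\to V$, it
is at each point either zero or of rank two with equal nonzero singular values. Such
forms arise from $\mathrm U(1)$-invariant solutions of the Vafa--Witten equation
\cite[Section~5]{Cao26}. Where $a\neq0$, the kernel of this map singles out a pair
$\pm J$ of almost complex structures.

\begin{theoremU}[Cao; informal]
If a parascalar form is coclosed and nontrivial, then $\pm J$ is integrable and extends
smoothly over the zeros of the form.

\noindent{\small\slshape($\Rightarrow$ Theorem~\ref{thmMain})}
\end{theoremU}

We shall show that every derivative of $J$ stays bounded near the zeros. This takes
three steps.
\begin{enumerate}
\item The $(2,0)$-part $\alpha$ of $a$ is at first defined only locally and away from
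the zeros, but $|\alpha|^2=\frac12|a|^2$ is smooth on all of $M$. A harmonic function
$h$ on Euclidean space satisfies $\Delta^k|h|^2=2^k|\nabla^kh|^2$. The curved version
of this identity bounds all derivatives of $\alpha$ {\small(Lemma~\ref{lmaAlpha})}.
\item In a suitable frame, $\alpha$ has components $w,\zeta w,\zeta^2w$, where $\zeta$
is a stereographic coordinate of $J$. The equation for $\alpha$ links $\zeta^nw$ to
$\zeta^{n+1}w$ for \emph{every} $n$, and this bounds the derivatives of all these
products {\small(Lemma~\ref{lmaProducts})}.
\item If all $\zeta^nw$ have bounded Taylor coefficients, and $w$ does not become
flat, then $\zeta$ has bounded Taylor coefficients. This follows from the binomial
theorem {\small(Lemma~\ref{lmaFormal})}.
\end{enumerate}
The extension is then a matter of calculus {\small(Lemma~\ref{lmaExtend})}. We quote
two theorems, both also used in \cite{Cao26}: Aronszajn's unique continuation theorem
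and the Newlander--Nirenberg theorem.

\subsection*{Relation to earlier work}

The only earlier proof known to us is the one in \cite[Section~3]{Cao26}. It bounds
$|\nabla J|^n|a|$ in terms of $\nabla^n\alpha$. To control $\nabla^n\alpha$, it first
makes $\alpha$ single-valued near the zeros, using resultants, Malgrange preparation,
rectifiability of the zero locus and of its tangent cone, and transversality. It then
uses sublevel set estimates to get $J\in W^{1,p}_{\mathrm{loc}}$, and finishes by
bootstrapping a nonlinear elliptic equation. Step~1 above makes the first group of
arguments unnecessary, and Step~3 does the same for the second.

Two ingredients come from \cite{Cao26}, and both are proved again here. One is that
$\alpha$ is coclosed and $J$ is integrable away from the zeros
\cite[Lemmas~3.18, 3.19]{Cao26}. This is a Riemannian relative of the fact that null
Maxwell fields are shear-free \cite{Rob61}. The other is the idea that high derivatives
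of $\alpha$ control high powers of derivatives of $J$ \cite[Lemma~3.22]{Cao26}, which
Step~2 develops.

The Euclidean identity in Step~1 is well known. Step~3 belongs to the circle of ideas
around Joris's theorem on functions with smooth powers \cite{Jor82}; see the
ring-theoretic proof in \cite{AM89} and the results on smooth quotients in \cite{JP90}.
We claim no novelty for the two general lemmas of Subsection~\ref{subsecDivision} in
themselves. An analogous extension problem, for the Hermitian structure of a harmonic
morphism from an Einstein $4$-manifold, was treated by other methods in
\cite{Woo92,Vil03}.

\section{\texorpdfstring{$\Z_2$}{Z2}-complex structure}\label{secZ2}

We recall the terminology of \cite{Cao26}. Let $\widetilde{\mathcal J}(M)$ be the
bundle of linear complex structures on the tangent spaces of $M$, taken modulo sign.

\begin{definition}
A \emph{$\Z_2$-almost complex structure} is a smooth section of
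$\widetilde{\mathcal J}(M)$. Locally it has the form $\pm J$ for an almost complex
structure $J$. If these local representatives are integrable, it is called a
\emph{$\Z_2$-complex structure}.
\end{definition}

The map $\pm J\mapsto J\otimes J$ embeds $\widetilde{\mathcal J}(M)$ in the vector
bundle $\End(TM)^{\otimes2}$, so smoothness and convergence can be tested on
$J\otimes J$. By the Newlander--Nirenberg theorem \cite{NN57}, a smooth almost complex
structure is integrable if and only if its Nijenhuis tensor vanishes, that is, if and
only if its $(0,1)$-vector fields are closed under the Lie bracket.

\section{Case of
\texorpdfstring{$\mathrm{Hol}(g)\subset\mathrm{Sp}(N)\,\mathrm{Sp}(1)$}{Hol(g) in Sp(N)Sp(1)}}
\label{secMain}

\subsection{Introduction}

\subsubsection*{Preliminaries}

All data are smooth. Let $(M,g)$ be a Riemannian manifold of dimension $4N$, with
$N\geqslant1$ and no completeness assumption. Let $Q\subset\End(TM)$ be a rank-$3$
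subbundle preserved by the Levi-Civita connection, each fibre of which has a
\emph{quaternionic basis}: isometries $I_1,I_2,I_3$ with
\[
I_1^2=I_2^2=I_3^2=-\id,\qquad I_1I_2=-I_2I_1=I_3 .
\]
This is what we mean by $\mathrm{Hol}(g)\subset\mathrm{Sp}(N)\,\mathrm{Sp}(1)$. For
$N=1$ it covers all oriented Riemannian $4$-manifolds.

The elements of $Q$ are skew-adjoint, and we identify $Q$ with a bundle $\Omega^{2,+}$
of $2$-forms by $q\mapsto g(q\,\cdot,\cdot)$. We normalise the inner product on $Q$ by
\[
qq'+q'q=-2\langle q,q'\rangle\,\id .
\]
It is a constant multiple of the inner product of $2$-forms, and the constant plays no
role below. Any orthonormal pair $J_2,J_3\in Q$ gives a quaternionic basis
$(J_2J_3,J_2,J_3)$. Inner products are extended $\C$-bilinearly, and
$|b|^2:=\langle b,\bar b\rangle$.

A quaternionic basis gives a basis
\[
q_0:=\tfrac12(I_2+iI_3),\qquad q_1:=-iI_1,\qquad q_2:=\tfrac12(I_2-iI_3)
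\]
of $Q\otimes\C$. For $q=\sum_{n=0}^2c_nq_n$ we have
\begin{equation}\label{eqNorms}
\langle q,q\rangle=c_0c_2-c_1^2,\qquad 2|q|^2=|c_0|^2+2|c_1|^2+|c_2|^2 .
\end{equation}
Let $Y_1,\dots,Y_{2N}$ be a unitary basis of the $(+i)$-eigenspace of $I_1$. Then the
vectors $X_j:=I_2Y_j$ form a unitary basis of the $(-i)$-eigenspace, and
\begin{equation}\label{eqTable}
\begin{aligned}
q_0Y_j&=X_j,&\qquad q_1Y_j&=Y_j,&\qquad q_2Y_j&=0,\\
q_0X_j&=0,& q_1X_j&=-X_j,& q_2X_j&=-Y_j .
\end{aligned}
\end{equation}

\subsubsection*{Main results}

Let $V\to M$ be a real vector bundle with an inner product and a compatible connection
$A$. We write $\nabla$ for all connections induced by $A$ and $g$.

\begin{definition}[{\cite[Definition~3.1]{Cao26}}]
A section $a$ of $V\otimes Q$ is a \emph{parascalar $(2,0)$-form} if at every point
\[
a=v_2\otimes J_2+v_3\otimes J_3,
\]
with $J_2,J_3\in Q$ orthonormal and $v_2,v_3\in V$ orthogonal and of equal length.
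\end{definition}

Let $\Na$ be the zero locus of $a$, and view $a$ as a map $Q\to V$. Outside $\Na$ its
kernel is spanned by $J=J_2J_3$, and $\tilde J_a:=\pm J$ is the \emph{induced}
$\Z_2$-almost complex structure. The orthogonal projection $\Pi=J\otimes J$ of $Q$
onto this kernel satisfies
\begin{equation}\label{eqPi}
|a|^2\,\Pi=|a|^2\,\id-2\,a^{t}a ,
\end{equation}
where $a^t$ is the adjoint of $a$.

\begin{theorem}[{\cite[Theorem~3.2]{Cao26}}]\label{thmMain}
Let $(M,g,Q)$, $V$ and $A$ be as above. Let $a$ be a parascalar $(2,0)$-form with
$\dd_A^*a=0$ that does not vanish identically on any connected component of $M$. Then
$\tilde J_a$ has a unique extension from $M\setminus\Na$ to a $\Z_2$-complex structure
on $M$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{Cao26}}]\label{thmContinuity}
Fix $M$ and the Euclidean bundle $V$. For $\nu\in\mathbb N\cup\{\infty\}$, let
$(g_\nu,Q_\nu,A_\nu,a_\nu)$ satisfy the hypotheses of Theorem~\ref{thmMain}. If
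$(g_\nu,A_\nu,a_\nu)\to(g_\infty,A_\infty,a_\infty)$ in $C^\infty_{\mathrm{loc}}$, then
the extended structures satisfy $\tilde J_{a_\nu}\to\tilde J_{a_\infty}$ in
$C^\infty_{\mathrm{loc}}$ on $M$.
\end{theorem}

\paragraph*{Organisation of section}
Subsections~\ref{subsecWeitzen} and~\ref{subsecIntegrability} derive the basic
equations. Subsections~\ref{subsecAlpha}, \ref{subsecProducts}
and~\ref{subsecDivision} contain the three steps described in the introduction, and
Subsection~\ref{subsecFinish} assembles them. The hypotheses of Theorem~\ref{thmMain}
are in force throughout.

\subsection{The operator \texorpdfstring{$\dd_A^*$}{d*}, Weitzenb\"ock formula}
\label{subsecWeitzen}

Let $(e_r)$ be a local orthonormal frame of $TM$, and put
$\Delta:=\sum_r\nabla^2_{e_r,e_r}$. From $\dd_A^*=-\sum_r\iota_{e_r}\nabla_{e_r}$ and
the skew-adjointness of $Q$ we get, for sections $v$ of $V$ and $q$ of $Q$ and a
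vector $\xi$,
\begin{equation}\label{eqDStar}
\bigl(\dd_A^*(v\otimes q)\bigr)(\xi)=\nabla_{q\xi}v+(\dd^*q)(\xi)\,v,\qquad
(\dd^*q)(\xi)=\sum_r g\bigl(e_r,(\nabla_{e_r}q)\xi\bigr).
\end{equation}
These formulas extend $\C$-linearly.

\begin{lemma}\label{lmaWeitzen}
There is a smooth endomorphism $\mathcal R$ of $V\otimes Q$, defined on all of $M$,
such that every local section $b$ of $V\otimes Q\otimes\C$ with $\dd_A^*b=0$ satisfies
$\Delta b=\mathcal Rb$.
\end{lemma}

\begin{proof}
Define $\sigma_r\colon V\otimes Q\to V\otimes TM$ by
$\sigma_r(v\otimes q)=v\otimes qe_r$. Since
\[
g(qe_r,q'e_s)+g(qe_s,q'e_r)=-g\bigl(e_r,(qq'+q'q)e_s\bigr)
=2\langle q,q'\rangle\delta_{rs},
\]
we have $\sigma_r^t\sigma_s+\sigma_s^t\sigma_r=2\delta_{rs}$. The equation
$\dd_A^*b=0$ reads $\sum_s\sigma_s\nabla_{e_s}b=0$, and the tensor $\sigma$ is
parallel. Differentiating, we obtain
\[
0=\sum_{r,s}\sigma_r^t\sigma_s\nabla^2_{e_r,e_s}b
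=\Delta b+\frac12\sum_{r,s}\sigma_r^t\sigma_s\,F(e_r,e_s)\,b ,
\]
where $F$ is the curvature of $V\otimes Q$.
\end{proof}

Aronszajn's theorem \cite{Aro57} (see also \cite{Kaz88}) says that on a connected
Riemannian manifold, a smooth section $b$ of a bundle with metric connection vanishes
identically if it vanishes to infinite order at one point and locally satisfies
$|\Delta b|\leqslant C(|b|+|\nabla b|)$. By Lemma~\ref{lmaWeitzen} it applies to $a$.
Hence
\begin{equation}\label{eqNonflat}
\text{the Taylor series of $|a|^2$ is nonzero at every point of $M$.}
\end{equation}
In particular, $M\setminus\Na$ is dense.

\subsection{First step of proof: Integrability}\label{subsecIntegrability}

Near a point outside $\Na$, choose a smooth quaternionic frame $(J,J_2,J_3)$ with
$J\in\ker a$. As $a$ is conformal on $J^\perp$, the sections $v_2:=a(J_2)$ and
$v_3:=a(J_3)$ are orthogonal and of equal length. Put $u:=v_2-iv_3$,
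$q:=\frac12(J_2+iJ_3)$ and $\alpha:=u\otimes q$. Then
\begin{equation}\label{eqAlpha}
a=\alpha+\bar\alpha,\qquad \langle u,u\rangle=0,\qquad \langle q,q\rangle=0,\qquad
|\alpha|^2=\tfrac12|a|^2 .
\end{equation}
By \eqref{eqTable}, the kernel of $q$ is the bundle $T^{0,1}$ of $(0,1)$-vectors of
$J$. The form $\alpha$ is the one denoted by $a^{2,0}$ in \cite{Cao26}.

\begin{lemma}\label{lmaIntegrable}
We have $\dd_A^*\alpha=0$, and $J$ is integrable.
\end{lemma}

\begin{proof}
Let $X\in T^{0,1}$. As $qX=0$, formula \eqref{eqDStar} gives
$(\dd_A^*\alpha)(X)=(\dd^*q)(X)\,u$ and
\[
0=(\dd_A^*a)(X)=(\dd^*q)(X)\,u+\nabla_{\bar qX}\bar u+(\dd^*\bar q)(X)\,\bar u .
\]
Pair this with $\bar u$. Since $\langle\bar u,\bar u\rangle=0$, and hence
$\langle\nabla\bar u,\bar u\rangle=0$, we get $(\dd^*q)(X)=0$. So $\dd_A^*\alpha$
vanishes on $T^{0,1}$. Then so does $\dd_A^*\bar\alpha=-\dd_A^*\alpha$, and by
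conjugation $\dd_A^*\alpha$ vanishes on $T^{1,0}$ too.

Next, $\langle\nabla q,q\rangle=0$, so $\nabla q=\beta\otimes q+\gamma\otimes J$ for
complex $1$-forms $\beta,\gamma$. By \eqref{eqDStar},
\[
0=(\dd^*q)(X)=\beta(qX)+\gamma(JX)=-i\gamma(X).
\]
Thus $\nabla_Xq=\beta(X)q$, and $\nabla_X$ preserves $\ker q=T^{0,1}$. As $\nabla$ is
torsion-free, the $(0,1)$-vector fields are closed under the Lie bracket.
\end{proof}

\subsection{Bounding \texorpdfstring{$|\nabla^k\alpha|$}{the derivatives of alpha}}
\label{subsecAlpha}

\begin{lemma}\label{lmaAlpha}
For every compact $K\subset M$ and every $k\geqslant0$ there is a constant $C$ such
that $|\nabla^k\alpha|\leqslant C$ at all points of $K\setminus\Na$, for every local
choice of $\alpha$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lmaWeitzen} and~\ref{lmaIntegrable}, $\Delta\alpha=\mathcal R\alpha$.
Commuting covariant derivatives gives
\begin{equation}\label{eqCommute}
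\Delta\nabla^k\alpha=\sum_{l=0}^k\mathcal R_{kl}\nabla^l\alpha ,
\end{equation}
where the $\mathcal R_{kl}$ are built from $\mathcal R$, the curvatures and their
derivatives.

Let $P_k$ stand for any finite sum of terms
$\langle T\nabla^l\alpha,\nabla^m\bar\alpha\rangle$ with $l,m\leqslant k$, where each
$T$ is a smooth bundle map, defined on all of $M$ and independent of $\alpha$. Put
$P_{-1}=0$. The Leibniz rule and \eqref{eqCommute} give
\[
\Delta P_{k-1}=P_k,\qquad \Delta|\nabla^k\alpha|^2=2|\nabla^{k+1}\alpha|^2+P_k .
\]
By induction on $k$,
\[
\tfrac12\Delta^k|a|^2=\Delta^k|\alpha|^2=2^k|\nabla^k\alpha|^2+P_{k-1} .
\]
The left-hand side is smooth on $M$, hence bounded on $K$. So a bound on
$\alpha,\dots,\nabla^{k-1}\alpha$ implies a bound on $\nabla^k\alpha$.
\end{proof}

\subsection{Bounding the products \texorpdfstring{$\zeta^nw_0$}{with powers of zeta}}
\label{subsecProducts}

Fix a chart of $M$ with an orthonormal trivialisation of $V$, and a closed coordinate
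ball $B$ inside the chart. For each $x\in B\setminus\Na$ we make the following
construction. From now on, a quantity evaluated at $x$ is called \emph{bounded} if it
has a bound that does not depend on $x$ or on the choices made. The bound may depend on
the number of derivatives taken and on the index $n$ below.

Choose $J,J_2,J_3$ near $x$ as in Subsection~\ref{subsecIntegrability}. At the point
$x$, let $(I_1,I_2,I_3):=(J,J_2,J_3)$, and choose $q_n,X_j,Y_j$ as in
\eqref{eqTable}. Extend these by parallel transport along the coordinate segments
issuing from $x$. Relations \eqref{eqNorms} and \eqref{eqTable} continue to hold.
Parallel transport is a linear ODE with smooth coefficients, and the initial data lie
in a compact set. So the frames $(q_n)$ and $(X_j,Y_j)$, and their dual frames, have
bounded derivatives of all orders at $x$.

Write $q=c_0q_0+c_1q_1+c_2q_2$ near $x$. We have $q=q_0$ at $x$, and $c_0c_2=c_1^2$ by
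\eqref{eqNorms} and \eqref{eqAlpha}. Near $x$, define
\[
\zeta:=c_1/c_0,\qquad w_n:=\zeta^nc_0u\quad(n\geqslant0).
\]
Then $\zeta(x)=0$, $w_n=\zeta^nw_0$, and
\begin{equation}\label{eqComponents}
\alpha=\sum_{n=0}^2w_n\otimes q_n,\qquad |a|^2=|w_0|^2+2|w_1|^2+|w_2|^2 .
\end{equation}
We regard the $w_n$ as vector-valued functions. Only their Taylor series at $x$ will
matter, so the size of the neighbourhood on which they are defined is irrelevant.

\begin{lemma}\label{lmaProducts}
For every $n\geqslant0$, all derivatives of $w_n$ at $x$ are bounded.
\end{lemma}

\begin{proof}
For $n=0$ this follows from Lemma~\ref{lmaAlpha}, since $w_0$ is a component of
$\alpha$.

\emph{A recursion.} Fix $j$ and put $E_n:=X_jw_n+Y_jw_{n+1}$. Evaluate
$\dd_A^*\alpha=0$ on $Y_j$ and on $X_j$. By \eqref{eqTable}, \eqref{eqDStar} and
\eqref{eqComponents}, this expresses $E_0$ and $E_1$, respectively, as linear
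combinations of $w_0,w_1,w_2$. The coefficients are matrices formed from the frames,
the connection form of $A$ and the $\dd^*q_n$, so they have bounded derivatives at $x$.
For $n\geqslant1$, the Leibniz rule gives
\[
E_n=\zeta^nE_0+n\zeta^{n-1}(X_j\zeta+\zeta Y_j\zeta)\,w_0 .
\]
Using the case $n=1$ to eliminate the derivatives of $\zeta$, we find
\[
E_n=n\zeta^{n-1}E_1-(n-1)\zeta^nE_0 .
\]
Since $\zeta w_m=w_{m+1}$, it follows that for all $n\geqslant0$
\begin{equation}\label{eqRecursion}
X_jw_n+Y_jw_{n+1}=\sum_{m=0}^{n+2}C_{jnm}\,w_m ,
\end{equation}
where the matrices $C_{jnm}$ have bounded derivatives of all orders at $x$.

\emph{Induction on the order.} For $n\geqslant1$ we have $w_n(x)=0$, so the claim holds
in order $0$. Let $k\geqslant1$, and assume it in all orders less than $k$, for all
$n$. It suffices to bound $Z_1\cdots Z_kw_n$ at $x$, where each $Z_l$ is one of the
fields $X_j,Y_j$. By the induction hypothesis, this quantity changes only by a bounded
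amount if we
\begin{itemize}
\item reorder the fields, or
\item replace $X_jw_m$ by $-Y_jw_{m+1}$, or the reverse, using \eqref{eqRecursion}.
\end{itemize}
Suppose that $s$ of the fields are $Y$'s and $k-s$ are $X$'s. If $s\geqslant n$, turn
$n$ of the $Y$'s into $X$'s. The result is a derivative of $w_0$, which is bounded. If
$s<n$, turn all the $X$'s into $Y$'s. The result is a derivative of order $k$ of
$\zeta^{n+k-s}w_0$. It vanishes at $x$, because $\zeta(x)=0$ and $n+k-s>k$.
\end{proof}

\subsection{Two lemmas on division}\label{subsecDivision}

The lemmas of this subsection involve no geometry. In the ring
$\C[[t]]=\C[[t_1,\dots,t_m]]$ of formal power series, boundedness and convergence are
understood coefficient by coefficient. Multiplication is continuous, and every bounded
sequence has a convergent subsequence. The ring has no zero divisors, and the order of
a product is the sum of the orders.

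\begin{lemma}\label{lmaFormal}
Let $(f_\nu)$ and $(z_\nu)$ be sequences in $\C[[t]]$. Suppose that
$f_\nu z_\nu^n\to F_n$ for every $n\geqslant0$, and that the $F_n$ are not all zero.
Then $(z_\nu)$ is bounded.
\end{lemma}

\begin{proof}
We have $F_n^2=F_0F_{2n}$, so $F_0\neq0$. Let $d$ be the order of $F_0$. Fix $k$, let
$\tau_\nu$ be the part of $z_\nu$ of degree at most $k$, and let $s_\nu$ be the largest
modulus of a coefficient of $\tau_\nu$. Suppose $(s_\nu)$ is unbounded. Along a
subsequence, $s_\nu\to\infty$ and $\tau_\nu/s_\nu\to\tau$, where $\tau$ is a nonzero
polynomial of degree at most $k$. Then
\[
\frac{f_\nu\,(\tau_\nu-z_\nu)^{d+1}}{s_\nu^{d+1}}
=\sum_{n=0}^{d+1}\binom{d+1}{n}\frac{f_\nu z_\nu^n}{(-s_\nu)^n}
\Bigl(\frac{\tau_\nu}{s_\nu}\Bigr)^{d+1-n}
\ \longrightarrow\ F_0\,\tau^{d+1}.
\]
The left-hand side has no terms of degree less than $(k+1)(d+1)$. But the limit is
nonzero, of order at most $d+k(d+1)=(k+1)(d+1)-1$. This is a contradiction.
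\end{proof}

We write $\mathsf T_xf$ for the Taylor series of $t\mapsto f(x+t)$.

\begin{lemma}\label{lmaExtend}
Let $F,G$ be smooth real functions on an open set $U\subset\R^m$, with
$\mathsf T_yG\neq0$ for all $y\in U$. If each partial derivative of $f:=F/G$, of any
order $\geqslant0$, is bounded on $\{G\neq0\}$, then $f$ extends to a smooth function
on $U$.
\end{lemma}

\begin{proof}
The set $\{G\neq0\}$ is dense. Let $y\in U$, and let $x_\nu\to y$ with
$G(x_\nu)\neq0$. The series $\mathsf T_{x_\nu}f$ are bounded, and each subsequential
limit $S$ satisfies $S\cdot\mathsf T_yG=\mathsf T_yF$. As $\mathsf T_yG\neq0$, this
equation determines $S$. Hence every derivative $\partial^\mu f$ extends to a
continuous function $f_\mu$ on $U$.

Now fix $y$, and let $d$ be the order of $\mathsf T_yG$. The degree-$d$ part of
$\mathsf T_yG$ is nonzero on each vector of some basis of $\R^m$. After a linear change
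of coordinates, we may therefore assume that $\partial_1^dG,\dots,\partial_m^dG$ have
no zeros on a cube around $y$. By Rolle's theorem, $G$ has at most $d$ zeros on any
segment in this cube parallel to an axis. On a segment parallel to the $l$-th axis,
$f_\mu$ is thus continuous and has derivative $f_{\mu+e_l}$ outside a finite set. As
$f_{\mu+e_l}$ is continuous, $\partial_lf_\mu=f_{\mu+e_l}$ on the whole segment. So
$f_0$ is smooth on the cube.
\end{proof}

\subsection{Finish up}\label{subsecFinish}

We return to the notation of Subsection~\ref{subsecProducts}.

\begin{proposition}\label{propBound}
Every derivative of $\Pi$ is bounded on $B\setminus\Na$.
\end{proposition}

\begin{proof}
The complement $\id-\Pi$ is the projection onto the span of $J_2,J_3$, so
\[
\id-\Pi=\frac{q\otimes\bar q+\bar q\otimes q}{|q|^2}.
\]
Here $q$ may be replaced by its multiple $q_0+\zeta q_1+\zeta^2q_2$. In the frame
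$(q_n)$, the matrix of $\Pi$ is therefore a fixed smooth function of $\zeta$. As
$\zeta(x)=0$, it suffices to show that all derivatives of $\zeta$ at $x$ are bounded.

Suppose that one of them tends to infinity along points $x_\nu\in B\setminus\Na$, and
let $\zeta_\nu$ and $w_{n,\nu}$ be the functions constructed at $x_\nu$. By
Lemma~\ref{lmaProducts} and a diagonal argument, we may assume that $x_\nu\to y\in B$
and that $\mathsf T_{x_\nu}w_{n,\nu}$ converges for every $n$. By \eqref{eqNonflat},
\[
\mathsf T_{x_\nu}|a|^2\longrightarrow\mathsf T_y|a|^2\neq0 .
\]
So by \eqref{eqComponents}, the limit of $\mathsf T_{x_\nu}w_{n,\nu}$ has a nonzero
component for some $n\leqslant2$. Let $f_\nu$ be the corresponding component of
$\mathsf T_{x_\nu}w_{0,\nu}$, and let $z_\nu:=\mathsf T_{x_\nu}\zeta_\nu$.
Lemma~\ref{lmaFormal} shows that $(z_\nu)$ is bounded, a contradiction.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thmMain}]
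By \eqref{eqPi}, the entries of $\Pi$ in a smooth frame of $Q$ are quotients of smooth
functions by $|a|^2$. By \eqref{eqNonflat}, Proposition~\ref{propBound} and
Lemma~\ref{lmaExtend}, $\Pi$ extends smoothly over the interior of $B$. Such balls
cover $M$ and $M\setminus\Na$ is dense, so the local extensions agree. By continuity,
the extended $\Pi$ is everywhere an orthogonal projection of rank one. Its image is a
smooth line subbundle of $Q$, whose local unit sections $\pm J$ define a $\Z_2$-almost
complex structure on $M$ extending $\tilde J_a$.

By Lemma~\ref{lmaIntegrable}, the Nijenhuis tensor of each such $J$ vanishes on a dense
set, hence everywhere. So the extension is integrable. It is unique because
$M\setminus\Na$ is dense.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thmContinuity}]
The constants in Lemmas~\ref{lmaAlpha} and~\ref{lmaProducts} depend only on bounds for
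$g,g^{-1},A,a$ and their derivatives over $B$. Indeed, $Q$ enters only through parallel
tensors of fixed norm and through frames obtained by parallel transport of orthonormal
bases. These constants are therefore uniform in $\nu$.

The bounds of Proposition~\ref{propBound} are uniform in $\nu$ as well. Otherwise,
along a subsequence $\nu\to\infty$, a fixed derivative of $\zeta$ for the $\nu$-th data
would tend to infinity at points $x_\nu\to y\in B$. Since
$\mathsf T_{x_\nu}|a_\nu|^2\to\mathsf T_y|a_\infty|^2\neq0$, Lemma~\ref{lmaFormal}
rules this out exactly as before. By density, the extended tensors
$\Pi_\nu=J_\nu\otimes J_\nu$ are thus bounded in $C^\infty_{\mathrm{loc}}$ as sections
of $\End(TM)^{\otimes2}$.

At a point where $a_\infty\neq0$, the maps $a_\nu\colon V^*\to\End(TM)$ have rank two
for large $\nu$, and their images converge to the image of $a_\infty$. For an
orthonormal basis $J_2,J_3$ of the image we have $J_\nu=\pm J_2J_3$. So
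$\Pi_\nu\to\Pi_\infty$ pointwise on a dense set. By the Arzel\`a--Ascoli theorem, the
convergence holds in $C^\infty_{\mathrm{loc}}$ on $M$. By Section~\ref{secZ2}, this is
the assertion.
\end{proof}

\end{document}
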